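\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Braces of quasi-surfaces via the trace pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Turaev's theorem that the intersection bracket and the gate brackets of a quasi-surface are braces. The proof rests on the non-degeneracy of the trace pairing in a group algebra.
\end{abstract}

\maketitle

\section{Introduction}

The module spanned by the free homotopy classes of loops in a quasi-surface carries an intersection bracket, which extends twice the bracket of Goldman~\cite{Go}, and a sequence of gate brackets, see \cite{Tu1}, \cite{Tu2}, \cite{Tu3}. The main theorem of V.~Turaev's paper~\cite{Tu4} says that all these brackets are braces: in each variable, they lift to derivations of the group algebra of the fundamental group. This property goes back to W.~Crawley-Boevey~\cite{Cb} and allows one to transfer the brackets to moduli spaces. Our aim is a simpler proof of the theorem.

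The formulas for the lifts are easy to write down: one follows a based loop and inserts other loops at its crossings. For surfaces they are due to N.~Kawazumi and Y.~Kuno~\cite{KK}, and we take them from~\cite{Tu4}. The difficulty is to show that they are invariant under based homotopy. For the gate brackets, this is done in~\cite{Tu4} by splitting a homotopy into elementary moves. The alternative approach via Fox derivatives (\cite{Tu1} and the appendix of \cite{Tu4}) needs a similar verification. For the intersection bracket, the proof in~\cite{Tu4} refers to the arguments of \cite[Lemma~3.1]{Tu2}, which involve six local moves and homotopies constrained at the gates.

We show that this step can be omitted, because based invariance is a formal consequence of the Leibniz rule and of the definition of the brackets. The reason is the classical fact that an element~$u$ of a group algebra is determined by the images of its translates~$ug$ modulo commutators. One short lemma then treats all the brackets, and the only topology in the proof is general position of loops.

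Section~\ref{alg} contains the algebra, Section~\ref{main} the statement of the theorem, and Section~\ref{pf} its proof. As in~\cite{Tu4}, the statement presupposes that the brackets are defined. So that the reader need not consult earlier papers even for this, we verify it in the appendix.

\section{Algebraic preliminaries}\label{alg}

Modules and linear maps are taken over an arbitrary commutative ring~$R$. In this section $\pi$ is any group and $A=R[\pi]$.

\subsection{Braces}
Let $\check A$ be the quotient of the module~$A$ by the span of all commutators $uv-vu$. It is the free module on the conjugacy classes of~$\pi$. We write $u\mapsto\la u\ra$ for the projection $A\to\check A$.

A linear map $f:\check A\to\check A$ is a \emph{weak derivation} if there is a linear map $d:A\to A$ such that
$$d(uv)=d(u)\,v+u\,d(v)\quad\text{and}\quad \la d(u)\ra=f\la u\ra\quad\text{for all } u,v\in A.$$
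A \emph{brace} is a multilinear map $\check A^m\to\check A$ which becomes a weak derivation whenever all its arguments but one are fixed. Linear combinations of weak derivations are weak derivations. Hence it is enough to test this condition when the fixed arguments are conjugacy classes.

\subsection{The trace pairing}
The pairing $(u,v)\mapsto\la uv\ra$ is non-degenerate. This is a standard property of group algebras, cf.~\cite{Pa}.

\begin{lemma}\label{trace}
If $u\in A$ and $\la ug\ra=0$ for all $g\in\pi$, then $u=0$.
\end{lemma}

\begin{proof}
The coefficient of the conjugacy class $\{1\}$ in $\la ug\ra$ equals the coefficient of $g^{-1}$ in~$u$.
\end{proof}

\section{The main theorem}\label{main}

We review Turaev's definitions and state his theorem.

\subsection{Quasi-surfaces}
Let $\Sigma$ be a smooth oriented surface and let $\alpha\subset\partial\Sigma$ be a non-empty finite union of disjoint closed segments. Attach $\Sigma$ to an arbitrary topological space~$Y$ by a continuous map $\alpha\to Y$. The resulting space~$X$, assumed to be path-connected, is a \emph{quasi-surface}.

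Choose a collar $\alpha\times[-1,1]\subset\Sigma$ of $\alpha=\alpha\times\{-1\}$ which meets $\partial\Sigma$ in $\alpha\cup(\partial\alpha\times[-1,1])$, and put
$$\Sigma'=\Sigma\setminus(\alpha\times[-1,0))\subset X\setminus Y.$$
The components $\alpha_k$ of $\alpha\times\{0\}$ are the \emph{gates}. We orient them as parts of $\partial\Sigma'$.

\subsection{Loops}
Loops are parametrized by $S^1=[0,1]/(0\sim1)$. Let $M$ be the free module on the free homotopy classes $\la a\ra$ of loops $a$ in~$X$. For $p\in X$, put $A_p=R[\pi_1(X,p)]$, and write $[a]\in A_p$ for the class of a loop~$a$ based at~$p$. Forgetting the base point identifies $\check A_p$ with~$M$, so we can speak of braces in~$M$. The choice of~$p$ is immaterial, since conjugation along a path gives an algebra isomorphism $A_p\to A_q$ inducing the identity of~$M$.

For $t\in S^1$, let $a^t$ be the loop $s\mapsto a(t+s)$, based at $a(t)$. If $a$ passes through $r=a(t)$ only once, we also denote this loop by~$a^r$.

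A loop~$a$ is \emph{transversal} if, near each~$t$ such that $a(t)$ lies on a gate, the $[-1,1]$-coordinate of~$a$ is smooth with non-zero derivative. There are finitely many such~$t$, and we let $\varepsilon_t(a)$ be the sign of the derivative. A finite family of transversal loops is \emph{generic} if its branches in~$\Sigma'$ are smoothly immersed, meet $\partial\Sigma'$ only in the interior of the gates, and have no multiple points other than transversal double points in $\Sigma'\setminus\partial\Sigma'$. A pair $(a,b)$ is \emph{admissible} if it is generic and, on each gate, all points of~$a$ precede all points of~$b$.

Small deformations make any loops generic, and the crossings of a loop with a gate can be slid along the gate. So any two free homotopy classes are represented by an admissible pair.

\subsection{The brackets}
For a transversal loop~$a$ and a point~$p$ of a gate~$\alpha_k$, put
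$$\sigma_p(a)=\sum_{t\in a^{-1}(\alpha_k)}\varepsilon_t(a)\,[\gamma_t\,a^t\,\gamma_t^{-1}]\in A_p,$$
where $\gamma_t$ is a path in~$\alpha_k$ from~$p$ to~$a(t)$. For $p,q\in\alpha_k$, conjugation along the gate carries $\sigma_p(a)$ to $\sigma_q(a)$.

For $m\geq1$, the \emph{total gate bracket} $\mu^m:M^m\to M$ is the multilinear map such that
\begin{equation}\label{mu}
\mu^m(\la a_1\ra,\dots,\la a_m\ra)=\sum_k\big\la\sigma_{p_k}(a_1)\cdots\sigma_{p_k}(a_m)\big\ra
\end{equation}
for all transversal loops $a_1,\dots,a_m$. Here $p_k$ is any point of~$\alpha_k$. The \emph{intersection bracket} $[-,-]_X:M^2\to M$ is the bilinear map such that
\begin{equation}\label{br}
[\la a\ra,\la b\ra]_X=2\sum_{r\in a\cap b}\varepsilon_r(a,b)\,\la a^rb^r\ra-\mu^2(\la a\ra,\la b\ra)
\end{equation}
for all admissible pairs $(a,b)$. Here $a\cap b$ is the set of common points of~$a$ and~$b$ in~$\Sigma'$, and $\varepsilon_r(a,b)=\pm1$ is the orientation sign of their tangent vectors at~$r$. Multiplying out the products in~\eqref{mu}, one recovers the formulas of \cite[Sections 5.2, 6.1, 6.3]{Tu4}.

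\subsection{Statement}
The following is Theorem~4.1 of~\cite{Tu4}.

\begin{theor}[Turaev]\label{MAIN}
For every quasi-surface~$X$, the intersection bracket $[-,-]_X$ and the total gate brackets $\mu^m$, $m\geq1$, are braces.
\end{theor}

In~\cite{Tu4}, the quasi-Poisson structures on the moduli spaces of~$X$ are deduced from this theorem and from two independent results: the quasi-Jacobi identity of~\cite{Tu3} and a transfer theorem for trace algebras. We neither use nor reprove those two results.

\section{Insertions and proof of Theorem~\ref{MAIN}}\label{pf}

We give a criterion for weak derivations and apply it to both kinds of brackets. Fix a base point $\ast\in Y$, so that $\ast\notin\Sigma'$, and put $\pi=\pi_1(X,\ast)$, $A=R[\pi]$.

\subsection{A criterion}
In the next lemma, $\delta$ is a function of actual loops. It is not assumed to be homotopy invariant.

\begin{lemma}\label{crit}
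Let $f:M\to M$ be a linear map, $P$ a non-empty set of loops based at~$\ast$, and $\delta:P\to A$ a map. Suppose that
\begin{itemize}
\item[(i)] for any $a,a'\in P$ and $g\in\pi$, there is $c\in P$ with $[c]=g$ and $ac,a'c\in P$;
\item[(ii)] $\delta(ac)=\delta(a)\,[c]+[a]\,\delta(c)$ whenever $a,c,ac\in P$;
\item[(iii)] $\la\delta(a)\ra=f\la a\ra$ for all $a\in P$.
\end{itemize}
Then $f$ is a weak derivation.
\end{lemma}

\begin{proof}
Let $a,a'\in P$ with $[a]=[a']$. Given $g\in\pi$, take $c$ as in~(i). By (ii) and~(iii),
$$\la\delta(a)g\ra=f\la ac\ra-\la[a]\,\delta(c)\ra=f\la a'c\ra-\la[a']\,\delta(c)\ra=\la\delta(a')g\ra .$$
Since $g$ is arbitrary, Lemma~\ref{trace} gives $\delta(a)=\delta(a')$.

By~(i), every element of~$\pi$ has a representative in~$P$. Thus $d([a])=\delta(a)$ defines a linear map $d:A\to A$. Again by~(i), any two elements of~$\pi$ have representatives $a,c\in P$ with $ac\in P$. So $d$ is a derivation by~(ii), and it induces~$f$ by~(iii).
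\end{proof}

\subsection{Insertions}
Let $a$ be a loop based at~$\ast$ and $0<t<1$. For a loop~$v$ based at~$a(t)$, put
$$a\circ_t[v]=\big[\,a|_{[0,t]}\;v\;a|_{[t,1]}\,\big]\in\pi .$$
By linearity, this defines $a\circ_t u\in A$ for all $u\in A_{a(t)}$. Permuting the three paths cyclically, we get
\begin{equation}\label{close}
\la a\circ_t u\ra=\la[a^t]\,u\ra .
\end{equation}
If $c$ is another loop based at~$\ast$ and $u'\in A_{c(t)}$, then
\begin{equation}\label{leib}
(ac)\circ_{t/2}u=(a\circ_t u)\,[c],\qquad (ac)\circ_{(1+t)/2}u'=[a]\,(c\circ_t u').
\end{equation}

\subsection{The gate brackets}\label{gates}
The right-hand side of~\eqref{mu} is cyclically symmetric, so it suffices to consider the first variable. Fix transversal loops $a_2,\dots,a_m$ and let $f=\mu^m(-,\la a_2\ra,\dots,\la a_m\ra)$. For each point~$p$ of a gate, put
$$u_p=\sigma_p(a_2)\cdots\sigma_p(a_m)\in A_p,$$
with $u_p=1$ if $m=1$. Let $P$ consist of all transversal loops based at~$\ast$, and put
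$$\delta(a)=\sum_k\ \sum_{t\in a^{-1}(\alpha_k)}\varepsilon_t(a)\;a\circ_t u_{a(t)} .$$

We check the conditions of Lemma~\ref{crit}. Condition~(i) holds because $P$ is closed under products and represents all elements of~$\pi$. The crossings of~$ac$ with the gates are those of~$a$ followed by those of~$c$, with the same signs and the same inserted elements. So (ii) follows from~\eqref{leib}. Finally, expand $\sigma_{p_k}(a)$ in $f\la a\ra=\sum_k\la\sigma_{p_k}(a)\,u_{p_k}\ra$. Conjugation along~$\gamma_t$ carries $u_{p_k}$ to $u_{a(t)}$, so the term indexed by~$t$ is $\varepsilon_t(a)\la[a^t]\,u_{a(t)}\ra$. Now (iii) follows from~\eqref{close}. Hence $\mu^m$ is a brace.

\subsection{The intersection bracket}
Since $\mu^2$ is a brace, it remains to treat $\beta=[-,-]_X+\mu^2$. Fix a generic loop~$b$ and let $f=\beta(-,\la b\ra)$. Let $P$ consist of the loops~$a$ based at~$\ast$ such that $(a,b)$ is admissible. It contains the constant loop. Put
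$$\delta(a)=2\sum_{r=a(t)\in a\cap b}\varepsilon_r(a,b)\;a\circ_t[b^r].$$
As before, (ii) follows from~\eqref{leib}, and (iii) follows from \eqref{br} and~\eqref{close}.

To check~(i), represent~$g$ by a transversal loop~$c$ based at~$\ast$. Slide its crossings with each gate to distinct interior points which precede all points of $a,a',b$ on that gate. After a small deformation of~$c$, the families $(a,b,c)$ and $(a',b,c)$ are both generic. Then $c,ac,a'c\in P$. By Lemma~\ref{crit}, $f$ is a weak derivation.

The same argument applies to $\beta(\la b\ra,-)$, because $\la b^ra^r\ra=\la a^rb^r\ra$. One requires $(b,a)$ to be admissible, replaces $\varepsilon_r(a,b)$ by $\varepsilon_r(b,a)$, and slides the crossings of~$c$ towards the other end of each gate. Thus $\beta$ is a brace, and Theorem~\ref{MAIN} is proved.\qed

\appendix

\section{Existence of the brackets}

The consistency of the definitions \eqref{mu} and~\eqref{br} was established in \cite{Tu2}, \cite{Tu3}. For completeness, we derive it from the usual cobordism argument for intersection numbers, see \cite[Chapter~3]{GP}. The argument is a geometric form of the known description of Goldman's bracket by intersections with local coefficients, see \cite{KK},~\cite{Ha}.

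\subsection{Weighted intersections}
Let $W$ be a compact oriented 1-manifold and let $w:W\to\Sigma'$ be a smooth map with $w^{-1}(\partial\Sigma)=\partial W$. Let $\{u_s\in A_{w(s)}\}_{s\in W}$ be elements carried to one another by conjugation along the subpaths of~$w$. Consider a loop~$a$ in~$X$ which misses $w(\partial W)$ and is smooth and transversal to~$w$ near their common points. Put
$$S(a)=\sum_{(t,s):\ a(t)=w(s)}\pm\,\la[a^t]\,u_s\ra\in M,$$
where $\pm$ is the intersection sign of~$a$ and~$w$.

\begin{lemma}\label{cob}
If two such loops $a,a'$ are freely homotopic in~$X$, then $S(a)=S(a')$.
\end{lemma}

\begin{proof}
Let $h:S^1\times[0,1]\to X$, $(t,\theta)\mapsto h_\theta(t)$, be a homotopy from~$a$ to~$a'$. Around each point of $w(\partial W)$, take a small half-disk in~$\Sigma\setminus\alpha$ disjoint from $a,a'$, and retract it onto its semicircle. This makes $h$ miss $w(\partial W)$. Now $h$ maps the compact set $h^{-1}(w(W))$ into the manifold $\Sigma\setminus\partial\Sigma$, which is open in~$X$. By smooth approximation and transversality relative to the boundary, we may assume that $h$ is smooth near $h^{-1}(w(W))$ and transversal to~$w$. Then
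$$Z=\{(t,\theta,s)\in S^1\times[0,1]\times W\mid h_\theta(t)=w(s)\}$$
is a compact 1-manifold. It can be oriented so that its boundary consists of the signed intersections of~$a'$ with~$w$ minus those of~$a$ with~$w$.

Along an arc in~$Z$, both $[(h_\theta)^t]$ and~$u_s$ change by conjugation along the path traced by $h_\theta(t)=w(s)$. Hence the function $\la[(h_\theta)^t]\,u_s\ra$ is constant on each component of~$Z$. Its signed sum over $\partial Z$ therefore vanishes, and this sum is $S(a')-S(a)$.
\end{proof}

\subsection{The two formulas}
In~\eqref{mu}, a small deformation of~$a_1$ parallel to the gates makes it smooth near the gates and disjoint from their endpoints, without changing the right-hand side. Let $w$ be the gate~$\alpha_k$ with reversed orientation, carrying the elements $u_p$ of Section~\ref{gates}. Then the $k$-th term of~\eqref{mu} is $S(a_1)$. By Lemma~\ref{cob} and cyclic symmetry, it depends only on $\la a_1\ra,\dots,\la a_m\ra$.

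Let $I(a,b)$ be the sum over $a\cap b$ in~\eqref{br}. Extend each branch of~$b$ in~$\Sigma'$ from each of its endpoints (if any) along the gate to the terminal point of that gate. Parametrize the resulting curves so that all derivatives vanish at the corners. This gives a smooth map~$w$ as above. Put $u_s=[b^s]$ on the branches, and continue $u_s$ to the extensions by conjugation. If $(a,b)$ is admissible, then $a$ misses the extensions, and so $I(a,b)=S(a)$. Thus, for fixed~$b$, the sum $I(a,b)$ depends only on~$\la a\ra$. Extending instead the branches of~$a$ to the initial points of the gates, we see that for fixed~$a$ it depends only on~$\la b\ra$.

Finally, let $(a,b)$ and $(a',b')$ be admissible pairs representing the same two classes. Choose $a''$ freely homotopic to~$a$ such that $(a'',b)$ and $(a'',b')$ are both admissible. Then
$$I(a,b)=I(a'',b)=I(a'',b')=I(a',b').$$

\begin{thebibliography}{Tu4}

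\bibitem[Cb]{Cb}
W. Crawley-Boevey,
\emph{Poisson structures on moduli spaces of representations.}
J. Algebra 325 (2011), 205--215.

\bibitem[Go]{Go}
W. M. Goldman,
\emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations.}
Invent. Math. 85 (1986), no. 2, 263--302.

\bibitem[GP]{GP}
V. Guillemin, A. Pollack,
\emph{Differential topology.}
Prentice-Hall, Englewood Cliffs, NJ, 1974.

\bibitem[Ha]{Ha}
R. Hain,
\emph{Hodge theory of the Goldman bracket.}
arXiv:1710.06053.

\bibitem[KK]{KK}
N. Kawazumi, Y. Kuno,
\emph{The logarithms of Dehn twists.}
Quantum Topol. 5 (2014), no. 3, 347--423.

\bibitem[Pa]{Pa}
D. S. Passman,
\emph{The algebraic structure of group rings.}
Wiley-Interscience, New York, 1977.

\bibitem[Tu1]{Tu1}
V. Turaev,
\emph{Topological constructions of tensor fields on moduli spaces.}
arXiv:1901.02634.

\bibitem[Tu2]{Tu2}
V. Turaev,
\emph{Loops in surfaces and star-fillings.}
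arXiv:1910.01602.

\bibitem[Tu3]{Tu3}
V. Turaev,
\emph{Quasi-Lie bialgebras of loops in quasi-surfaces.}
arXiv:2001.02279.

\bibitem[Tu4]{Tu4}
V. Turaev,
\emph{Quasi-Poisson structures on moduli spaces of quasi-surfaces.}
arXiv:2001.11836.

\end{thebibliography}

\end{document}
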